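\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the observability estimate for\\
parabolic equations from a measurable set in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Phung and Wang proved that a parabolic equation with space-time dependent
lower order terms in a convex domain is observable, in the $L^1$ norm, from
the product of an open set and a set $E$ of times of positive measure. We
derive their theorem, under the same hypotheses, from one linear differential
inequality and one integration in time. The argument needs no frequency
function, backward uniqueness, density point or telescoping series. It gives
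the constant $e^{C/|E|}$.
\end{abstract}

\section{Introduction and main result}

Fix $T>0$ and a bounded convex open set $\Omega\subset\mathbb{R}^n$,
$n\geq1$. No smoothness of $\partial\Omega$ is assumed. This note concerns the
problem
\begin{equation}
\left\{
\begin{array}{ll}
\partial_tu-\Delta u+au+b\cdot\nabla u=0 & \quad\text{in }\Omega\times(0,T),\\
u=0 & \quad\text{on }\partial\Omega\times(0,T),\\
u(0)\in L^2(\Omega), &
\end{array}
\right.
\tag{1.1}\label{1.1}
\end{equation}
with real coefficients $b\in L^\infty(\Omega\times(0,T))^n$ and
$a\in L^\infty(0,T;L^q(\Omega))$, where $q\geq2$ if $n=1$ and $q>n$ if
$n\geq2$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm
and the scalar product of the real space $L^2(\Omega)$. For these $q$ the
space $H_0^1(\Omega)$ embeds in $L^{2q/(q-2)}(\Omega)$, so H\"older's
inequality gives
\begin{equation}
\|a(t)v\|\leq C_S\|a(t)\|_{L^q(\Omega)}\|\nabla v\|
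\qquad\forall v\in H_0^1(\Omega),
\tag{1.2}\label{1.2}
\end{equation}
with $C_S=C_S(\Omega,n,q)$. Set
\[
M=C_S\|a\|_{L^\infty(0,T;L^q(\Omega))}+\|b\|_{L^\infty(\Omega\times(0,T))}.
\]
Each initial value determines one weak solution
$u\in C([0,T];L^2(\Omega))\cap L^2(0,T;H_0^1(\Omega))$. Since
$\frac{d}{dt}\|u\|^2\leq-2\|\nabla u\|^2+2M\|\nabla u\|\|u\|
\leq\frac12M^2\|u\|^2$, it satisfies
\begin{equation}
\|u(T)\|\leq e^{M^2T/4}\|u(t)\|\qquad\forall t\in[0,T].
\tag{1.3}\label{1.3}
\end{equation}
The observability problem is to bound $\|u(T)\|$ by the values of $u$ on
$\omega\times E$, where $\omega\subset\Omega$ is open and $E\subset(0,T)$.

For an interval $E$, such bounds go back to \cite{LR} and \cite{FI}. For a set
$E$ of positive measure, they were obtained in \cite{W} when $a=0$ and $b=0$,
and by Phung and Wang \cite[Theorem 1.1]{PW} for (\ref{1.1}). Later works treat
nonconvex domains \cite{PWZ} and measurable subsets of space-time
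\cite{AEWZ}, \cite{Z}, \cite{WZ}. The last three concern $b=0$ and bounded or
zero $a$.

The proof in \cite{PW} has four stages. One differentiates a frequency
function, which is a quotient and requires knowing that $u(t)\neq0$. One
couples the result with a second differential inequality and tunes a parameter
to the solution, which yields a H\"older estimate at one time. One passes from
$L^2(\omega)$ to $L^1(\omega)$ by a smoothing estimate. Finally, one sums a
telescoping series near a density point of $E$. The shortest treatment of the
first two stages that we know is the commutator method of \cite{BP} and
\cite{Ph}, which keeps the quotient, the two differential inequalities and the
tuning. In the last stage, M.~Wang and C.~Zhang \cite[Proposition 2.2]{WZ}
removed the density point and kept the series.

We give a more direct proof of the theorem of Phung and Wang, in the following
form.

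\begin{thm}\label{thm}
Let $\omega\subset\Omega$ be open and nonempty. There is a constant
$C=C(\Omega,\omega,T,M)$ such that, for every measurable $E\subset(0,T)$ with
$|E|>0$ and every solution $u$ of (\ref{1.1}),
\begin{equation}
\|u(T)\|_{L^2(\Omega)}\leq e^{C/|E|}\int_{\omega\times E}|u(x,t)|\,dxdt .
\tag{1.4}\label{1.4}
\end{equation}
\end{thm}

The scheme of the proof is
\begin{align*}
&\text{one weighted energy } F \text{ satisfies } F'\leq (m'/m)F\\
&\Longrightarrow\ L^1\text{ observation at one time, up to a small remainder}\\
&\Longrightarrow\ \text{(\ref{1.4}), by integrating and absorbing the remainder.}
\end{align*}
Two choices shorten it. First, we multiply the usual Gaussian weight by
$\exp(-\int_t^{t_2}m)$, with an explicit function $m(t)$ for which the energy
inequality closes on itself, lower order terms included. Second, we estimate
$\|\nabla u\|$ instead of $\|u\|$. The values of $F$ at the two ends of a time
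interval then give the whole estimate at one time, with the $L^1$ norm already
in place.

Several ingredients are borrowed. The Gaussian weight comes from \cite{P},
\cite{EFV} and \cite{PW}. The splitting of the conjugated operator, and the
use of a time interval that is long compared with the parameter of the
Gaussian, follow \cite{EKPV}, \cite{BP} and \cite{Ph}. Lemma \ref{lem} is a
linear counterpart of Poon's monotonicity formula, in the spirit of Weiss's
formula \cite{We} and of the time weights in Carleman estimates \cite{EF}. The
dilation argument in the Appendix is that of \cite{RS}. Comparing exponentially
weighted norms at two times is the idea of \cite{M} and \cite{PW}. Measuring
time by $|E\cap(0,t)|$ is done in \cite{WZ}, where it already gives a constant
depending on $E$ only through $|E|$. No result of these papers is used below.

Section 2 proves Theorem \ref{thm}, and Section 3 comments on the hypotheses
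and the constant. The elementary facts needed along the way are proved in the
Appendix.

\section{Proof of Theorem \ref{thm}}

\subsection{Preliminary results}

Let $B_\rho$ be the ball of radius $\rho$ centered at the origin. After a
translation, we may choose $r\in(0,1]$ and $R>0$ with
$B_{2r}\subset\omega\subset\Omega\subset B_R$. Functions of $H_0^1(\Omega)$
are extended by zero, and they satisfy Poincar\'e's inequality
$\|v\|\leq2R\|\nabla v\|$. Solutions of (\ref{1.1}) belong to
$C((0,T];H_0^1(\Omega))$, as recalled in the Appendix.

We use two propositions. The first is a change of variables, checked in the
Appendix. The second is proved in subsection 2.3.

\begin{prop}\label{prop1}
Let $E\subset(0,T)$ be measurable with $|E|>0$. For $0<s\leq|E|$, let
$\theta(s)\in(0,T]$ be the first time $t$ at which $|E\cap(0,t)|=s$. Then
\begin{equation}
\theta(s)-\theta(s/2)\geq\frac s2
\qquad\text{and}\qquad
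\int_0^{|E|}f(\theta(s))\,ds=\int_Ef(t)\,dt
\tag{2.1.1}\label{2.1.1}
\end{equation}
for every nonnegative Borel function $f$ on $(0,T]$.
\end{prop}

\begin{prop}\label{prop2}
There are $c,K>0$, depending only on $n,r,R,T,M$, such that
\begin{equation}
e^{-K/\lambda}\|\nabla u(t_2)\|\leq\|u(t_2)\|_{L^1(\omega)}
+\Big(\frac{\lambda}{t_2-t_1}\Big)^{c/\lambda}\|\nabla u(t_1)\|
\tag{2.1.2}\label{2.1.2}
\end{equation}
whenever $u$ solves (\ref{1.1}), $0<t_1<t_2\leq T$ and $0<\lambda\leq r$.
\end{prop}

\subsection{Proof of Theorem \ref{thm}}

Fix $\varepsilon>0$ so small that $\varepsilon T\leq r$ and
$(2\varepsilon)^c\leq\frac14e^{-2K}$. For $0<s\leq|E|$, put
\[
Y(s)=e^{-K/(\varepsilon s)}\|\nabla u(\theta(s))\|.
\]
Take $t_2=\theta(s)$, $t_1=\theta(s/2)$ and $\lambda=\varepsilon s$ in
(\ref{2.1.2}). By (\ref{2.1.1}), and because $\lambda\leq1$, the coefficient
of $\|\nabla u(t_1)\|$ is at most
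$(2\varepsilon)^{c/\lambda}\leq\frac14e^{-2K/\lambda}$. Hence
\begin{equation}
Y(s)\leq\|u(\theta(s))\|_{L^1(\omega)}+\tfrac14Y(s/2).
\tag{2.2.1}\label{2.2.1}
\end{equation}
The integral $I=\int_0^{|E|}Y(s)\,ds$ is finite, being at most
$\int_E\|\nabla u(t)\|\,dt$. Moreover $\int_0^{|E|}Y(s/2)\,ds\leq2I$.
Integrating (\ref{2.2.1}), we therefore get
\begin{equation}
I\leq\int_{\omega\times E}|u|\,dxdt+\frac I2,
\qquad\text{that is,}\qquad
I\leq2\int_{\omega\times E}|u|\,dxdt .
\tag{2.2.2}\label{2.2.2}
\end{equation}
By (\ref{1.3}) and Poincar\'e's inequality,
$\|u(T)\|\leq2Re^{M^2T/4}\|\nabla u(t)\|$ for all $t\in(0,T]$. Keeping only
the part $s\geq|E|/2$ of $I$, we conclude that
\[
\|u(T)\|\leq\frac{8Re^{M^2T/4}}{|E|}\,e^{2K/(\varepsilon|E|)}
\int_{\omega\times E}|u|\,dxdt .
\]
Since $z\leq e^z$, this gives (\ref{1.4}) with
$C=8Re^{M^2T/4}+2K/\varepsilon$. \qed

\subsection{Proof of Proposition \ref{prop2}}

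For $t\in[t_1,t_2]$, define
\[
\tau=t_2-t+\lambda,\qquad
m(t)=\frac{r^2}{100}\,\frac{e^{-M^2(t_2-t)}}{\lambda\tau},\qquad
\varphi(x,t)=-\frac{|x|^2}{8\tau}-\int_t^{t_2}m(s)\,ds .
\]
Thus $m'/m=M^2+1/\tau$. Let $w=e^{\varphi}u$ and $V=|x|^2/(16\tau^2)$, and set
\[
D(t)=\|\nabla w\|^2+\int_\Omega Vw^2\,dx,\qquad
F(t)=D(t)-m(t)\|w\|^2 .
\]
We have $e^\varphi\nabla u=\nabla w+\frac{x}{4\tau}w$ and
$\int_\Omega w\,x\cdot\nabla w\,dx=-\frac n2\|w\|^2$. Expanding the square
therefore gives a second expression for $D$:
\begin{equation}
D=\|e^\varphi\nabla u\|^2+\frac{n}{4\tau}\|e^\varphi u\|^2 .
\tag{2.3.1}\label{2.3.1}
\end{equation}

\begin{lem}\label{lem}
The function $F/m$ is nonincreasing on $[t_1,t_2]$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem}.}
Write
\[
Sw=-\Delta w+(V-m)w,\qquad Aw=x\cdot\nabla w+\frac n2w .
\]
Since $\partial_t\varphi=m-2V$, $|\nabla\varphi|^2=V$ and
$\Delta\varphi=-n/(4\tau)$, equation (\ref{1.1}) becomes
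\begin{equation}
\partial_tw+Sw=\frac1{2\tau}Aw+g,\qquad g=-aw-b\cdot e^\varphi\nabla u .
\tag{2.3.2}\label{2.3.2}
\end{equation}
By (\ref{1.2}) and (\ref{2.3.1}), $\|g\|^2\leq M^2D$. Next, convexity gives
$\langle-\Delta w,Aw\rangle\leq\|\nabla w\|^2$; this is (\ref{A.2.1}).
Integrating $wAw=\frac12\operatorname{div}(xw^2)$ by parts gives
$\langle w,Aw\rangle=0$ and $\langle Vw,Aw\rangle=-\int_\Omega Vw^2dx$. Hence
\begin{equation}
\langle Sw,Aw\rangle\leq\|\nabla w\|^2-\int_\Omega Vw^2\,dx .
\tag{2.3.3}\label{2.3.3}
\end{equation}
By (\ref{A.3.1}), $F$ is absolutely continuous. Using $\partial_tV=2V/\tau$,
then (\ref{2.3.2}) and (\ref{2.3.3}), we find for almost every $t$
\begin{align*}
F'&=2\langle Sw,\partial_tw\rangle+\frac2\tau\int_\Omega Vw^2\,dx-m'\|w\|^2\\
&\leq2\langle Sw,g-Sw\rangle+\frac D\tau-m'\|w\|^2\\
&\leq\Big(M^2+\frac1\tau\Big)D-m'\|w\|^2=\frac{m'}{m}F .
\end{align*}
The last inequality holds because
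$2\langle Sw,g-Sw\rangle\leq\frac12\|g\|^2$. \qed

\medskip
It remains to bound $F(t_2)$ from below and $F(t_1)$ from above. Here $C$
denotes constants depending only on $n,r,R,T,M$.

\medskip
\textit{Step 1. The time $t_2$.}
At this time $\tau=\lambda$, $\sqrt m=r/(10\lambda)$ and $|w|\leq|u|$. Also
$\|\nabla w\|\leq\sqrt D$ and $\|xw\|\leq4\lambda\sqrt D$. As $r\leq1$,
inequality (\ref{A.2.2}) gives
\[
\|w\|\leq\frac{5\lambda}{r}\sqrt D+|B_\lambda|^{-1/2}\|u(t_2)\|_{L^1(\omega)} .
\]
Multiplying by $\sqrt m$ and squaring, we get
$m\|w\|^2\leq\frac12D+C\lambda^{-n-2}\|u(t_2)\|_{L^1(\omega)}^2$.
Together with (\ref{2.3.1}), this shows that
\begin{equation}
e^{-R^2/(4\lambda)}\|\nabla u(t_2)\|^2\leq D(t_2)
\leq2F(t_2)+C\lambda^{-n-2}\|u(t_2)\|_{L^1(\omega)}^2 .
\tag{2.3.4}\label{2.3.4}
\end{equation}

\textit{Step 2. The time $t_1$.}
Let $c=r^2e^{-M^2T}/100$. Then $m\geq c/(\lambda\tau)$, so
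\[
e^{\varphi(x,t_1)}\leq
\exp\Big(-\frac c\lambda\int_{t_1}^{t_2}\frac{dt}{\tau}\Big)
\leq\Big(\frac{\lambda}{t_2-t_1}\Big)^{c/\lambda}.
\]
Apply Lemma \ref{lem} and $F\leq D$, then (\ref{2.3.1}) and Poincar\'e's
inequality. Since $\tau\leq T+1$, we obtain
\begin{equation}
F(t_2)\leq\frac{m(t_2)}{m(t_1)}D(t_1)
\leq\frac{e^{M^2T}}{\lambda}\,\tau(t_1)D(t_1)
\leq\frac C\lambda\Big(\frac{\lambda}{t_2-t_1}\Big)^{2c/\lambda}
\|\nabla u(t_1)\|^2 .
\tag{2.3.5}\label{2.3.5}
\end{equation}
Insert (\ref{2.3.5}) in (\ref{2.3.4}). Choose $K$ such that
$C\lambda^{-n-2}e^{R^2/(4\lambda)}\leq e^{2K/\lambda}$ for all
$\lambda\in(0,1]$, and take square roots. This proves (\ref{2.1.2}). \qed

\section{Further comments}

\begin{rem}
Convexity is used only in (\ref{A.2.1}). Theorem \ref{thm} therefore holds for
every bounded open set that is star-shaped with respect to a point of
$\omega$. The assumption on $a$ is used only through (\ref{1.2}), so $q=n$ is
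also allowed when $n\geq3$.
\end{rem}

\begin{rem}
The dependence on the coefficients can be made explicit. If $T\leq1$ and
$M^2T\leq1$, all constants of Section 2 can be chosen in terms of $n,r,R$
alone. In general, cut $(0,T)$ into $N=\lceil T(1+M^2)\rceil$ equal intervals.
One of them meets $E$ in a set of measure at least $|E|/N$. Applying Theorem
\ref{thm} on that interval, and then (\ref{1.3}), gives
\[
\|u(T)\|\leq\exp\Big(\frac{M^2T}{4}+C(n,r,R)\,\frac{1+T+M^2T}{|E|}\Big)
\int_{\omega\times E}|u|\,dxdt .
\]
\end{rem}

\begin{rem}
The bang-bang properties of norm and time optimal controls in
\cite[Section 3]{PW} are deduced there from the observability estimate. The
present proof can thus serve as their starting point.
\end{rem}

\section*{Appendix}

\subsection*{Proof of Proposition \ref{prop1}}

The function $\Phi(t)=|E\cap(0,t)|$ is nondecreasing and $1$-Lipschitz, with
$\Phi(0)=0$ and $\Phi(T)=|E|$. So $\theta$ is well defined and increasing, and
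\[
s/2=\Phi(\theta(s))-\Phi(\theta(s/2))\leq\theta(s)-\theta(s/2).
\]
Moreover $\theta(s)\leq t$ if and only if $s\leq\Phi(t)$. The image under
$\theta$ of Lebesgue measure on $(0,|E|]$ thus has the same distribution
function $\Phi$ as the measure $1_E\,dt$. Hence the two measures coincide.
\qed

\subsection*{Two inequalities}

Let $v\in H_0^1(\Omega)$ and $Av=x\cdot\nabla v+\frac n2v$. If
$\Delta v\in L^2(\Omega)$, then
\begin{equation}
\langle-\Delta v,Av\rangle\leq\|\nabla v\|^2 .
\tag{A.2.1}\label{A.2.1}
\end{equation}
To see this, put $v_\sigma(x)=\sigma^{n/2}v(\sigma x)$ for $\sigma\geq1$.
Since $\Omega$ is convex and contains $0$, we have
$\sigma^{-1}\Omega\subset\Omega$, and so $v_\sigma\in H_0^1(\Omega)$. Also
$\|\nabla v_\sigma\|=\sigma\|\nabla v\|$. By the Cauchy--Schwarz inequality,
\[
\langle-\Delta v,v_\sigma-v\rangle
=\langle\nabla v,\nabla v_\sigma\rangle-\|\nabla v\|^2
\leq(\sigma-1)\|\nabla v\|^2 .
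\]
The identity $v_\sigma-v=\int_1^\sigma\rho^{-1}(Av)_\rho\,d\rho$ holds in
$L^2$, by density of $C_c^\infty(\Omega)$. Hence
$(v_\sigma-v)/(\sigma-1)\to Av$ in $L^2$ as $\sigma\downarrow1$, and
(\ref{A.2.1}) follows.

For every $v\in H_0^1(\Omega)$ and $0<\lambda\leq r$,
\begin{equation}
\|v\|\leq\frac1r\|xv\|+\lambda\|\nabla v\|
+|B_\lambda|^{-1/2}\|v\|_{L^1(B_{2r})} .
\tag{A.2.2}\label{A.2.2}
\end{equation}
This is the usual averaging proof of Nash's inequality. Let $\bar v(x)$ be the
mean of $v$ over $x+B_\lambda$. Then
\[
\|v\|\leq\|v\|_{L^2(\Omega\setminus B_r)}
+\|v-\bar v\|_{L^2(\mathbb{R}^n)}+\|\bar v\|_{L^2(B_r)} .
\]
The first term is at most $\|xv\|/r$. The second is at most
$\lambda\|\nabla v\|$, because
$\|v(\cdot+y)-v\|_{L^2(\mathbb{R}^n)}\leq|y|\,\|\nabla v\|$. On $B_r$ we have
$\bar v=|B_\lambda|^{-1}1_{B_\lambda}*(1_{B_{2r}}v)$, so Young's inequality
bounds the third term by $|B_\lambda|^{-1/2}\|v\|_{L^1(B_{2r})}$.

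\subsection*{Regularity of solutions}

We recall the standard facts behind the differentiation of $F$. Let
$\mu_j$ be the Dirichlet eigenvalues of $-\Delta$ in $\Omega$, and let a
subscript $j$ denote coordinates in an orthonormal basis of eigenfunctions.
For $0<t_1<t_2\leq T$, let $X$ be the space of all
$v\in L^2(t_1,t_2;H_0^1(\Omega))$ with
$\partial_tv,\,\Delta v\in L^2(\Omega\times(t_1,t_2))$.

For $v\in X$, the series $\sum_j(\mu_jv_j^2)'=2\sum_j\mu_jv_jv_j'$ converges
absolutely in $L^1(t_1,t_2)$, and so does $\sum_j\mu_jv_j^2$. The latter series
therefore converges uniformly. It follows that
$v\in C([t_1,t_2];H_0^1(\Omega))$ and that $\|\nabla v\|^2$ is absolutely
continuous, with
\begin{equation}
\frac{d}{dt}\|\nabla v\|^2=2\langle-\Delta v,\partial_tv\rangle .
\tag{A.3.1}\label{A.3.1}
\end{equation}

If $u$ solves (\ref{1.1}), then $h=\partial_tu-\Delta u$ lies in
$L^2(\Omega\times(0,T))$ by (\ref{1.2}). From $u_j'+\mu_ju_j=h_j$ we get
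\[
(t\mu_ju_j^2)'+t\mu_j^2u_j^2\leq\mu_ju_j^2+th_j^2 .
\]
Integrating and summing over $j$ shows that
$\sqrt t\,\Delta u\in L^2(\Omega\times(0,T))$. Thus $u\in X$. Since $\varphi$
is smooth on $\mathbb{R}^n\times[t_1,t_2]$, also $w=e^\varphi u\in X$.

\end{document}
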